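\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,urlcolor=blue,citecolor=red]{hyperref}

\def\bR{{\mathbb{R}}}
\def\bN{{\mathbb{N}}}
\def\cH{{\mathscr{H}}}
\def\cE{{\mathscr{E}}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{thmi}{Theorem I}
\newtheorem*{lemi}{Lemma I}
\newtheorem*{cori}{Corollary I}

\begin{document}

\title[Touching balls and harmonic measure]{Touching balls and absolute continuity of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Azzam and Mourgoglou: if the harmonic measure of a domain in $\bR^{d+1}$ has positive and finite upper $\alpha$-density on a set of positive harmonic measure, then $\alpha\leq d$. Their hypotheses of uniformity and nondegeneracy are not needed, and so the capacity density condition can also be dropped from a related theorem of Tolsa. The proof combines the Lebesgue density theorem with a version of Hopf's lemma that is read off from the Poisson--Jensen formula in a ball.
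\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the exponents $\alpha$ for which the harmonic measure $\omega$ of a domain $\Omega\subseteq\bR^{d+1}$ can have the same null sets as the Hausdorff measure $\cH^{\alpha}$ on part of the boundary. The classical exponent is $\alpha=d$. It occurs for Jordan domains with rectifiable boundary \cite{RR16} and for Lipschitz domains \cite{Dah77}, and on sets of finite $\cH^{d}$-measure it forces rectifiability \cite{AHMMMTV16}. Some exponents $\alpha<d$ occur as well \cite{DJJ23}.

In the plane no exponent $\alpha>1$ is possible, because harmonic measure has dimension at most one by the theorems of Makarov \cite{Mak85} and of Jones and Wolff \cite{JW88}. This reasoning is unavailable for $d\geq 2$, where Wolff \cite{Wol95} and Lewis, Verchota, and Vogel \cite{LVV05} built domains whose harmonic measure has dimension greater than $d$. Azzam and Mourgoglou \cite{AM18} nevertheless ruled out $\alpha>d$ under two assumptions. The first is that $\Omega$ is a uniform domain. The second is that the boundary points in question are non-degenerate, which is a lower bound at all small scales for the chance that Brownian motion started near the point soon hits $\partial\Omega$. They asked whether these assumptions could be weakened. For $d\geq 2$, Tolsa \cite{Tol21} excluded mutual absolute continuity without uniformity, assuming a local capacity density condition, and left open whether that condition is necessary. It is not.

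\begin{cori}
Let $\Omega\subseteq\bR^{d+1}$ be any domain, $d\geq 1$, and let $\alpha>d$. Then $\omega\perp\cH^{\alpha}|_{E}$ for every Borel set $E$ with $\cH^{\alpha}(E)<\infty$. Moreover, no Borel set $E$ with $\omega(E)>0$ satisfies $\omega|_{E}\ll\cH^{\alpha}|_{E}\ll\omega|_{E}$.
\end{cori}

As in \cite{AM18}, this comes from a statement about the {\it upper $\alpha$-density}
\[
\theta^{\alpha,*}(\omega,\xi)=\limsup_{r\rightarrow 0}\frac{\omega(B(\xi,r))}{r^{\alpha}}.
\]
The following is the main result of that paper, \cite[Theorem I]{AM18}, with both geometric assumptions deleted.

\begin{thmi}
Let $d\geq 1$, let $\Omega\subseteq\bR^{d+1}$ be any domain, and let $\omega$ be its harmonic measure with pole at $x_{0}\in\Omega$. If $\alpha>d$, then
\[
\theta^{\alpha,*}(\omega,\xi)\in\{0,\infty\}\quad\mbox{for $\omega$-almost every }\xi\in\partial\Omega.
\]
Equivalently, if $0<\theta^{\alpha,*}(\omega,\xi)<\infty$ for all $\xi$ in a set $E$ with $\omega(E)>0$, then $\alpha\leq d$.
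\end{thmi}

To deduce Corollary I, recall from \cite[Theorem 6.9]{Mat95} that $\omega(S)\lesssim_{\alpha}\lambda\cH^{\alpha}(S)$ if $\theta^{\alpha,*}(\omega,\cdot)\leq\lambda$ on $S$, and that $\omega(S)\gtrsim_{\alpha}\lambda\cH^{\alpha}(S)$ if $\theta^{\alpha,*}(\omega,\cdot)\geq\lambda$ on $S$. Thus the Borel set $N$ where the upper density is infinite has $\cH^{\alpha}(N)=0$. If $\cH^{\alpha}(E)<\infty$, the part of $E$ where the upper density vanishes is $\omega$-null, so Theorem I gives $\omega(E\setminus N)=0$. This is the first claim. A set $E$ violating the second claim would contain a compact set of positive $\omega$-measure, and hence of positive $\cH^{\alpha}$-measure. By Besicovitch's theorem on subsets of finite measure \cite[Chapter 8]{Mat95}, it would then contain a compact set $K$ with $0<\cH^{\alpha}(K)<\infty$. But $\cH^{\alpha}|_{K}\ll\omega$ contradicts the first claim.

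Our main lemma is a form of Hopf's boundary point lemma \cite{Hop52} for functions that are only subharmonic. We write $A_{u}(\zeta,t)$ for the average of $u$ over the sphere $\partial B(\zeta,t)$.

\begin{lemi}
Let $B=B(x,\rho)\subseteq\bR^{d+1}$, let $u\geq 0$ be subharmonic in a neighborhood of $\overline{B(x,2\rho)}$, and let $\mu=\Delta u$. Then for all $\zeta\in\partial B$ and $0<t\leq\rho$,
\begin{equation}\label{e:hopf}
\frac{u(x)}{\rho}\lesssim\frac{A_{u}(\zeta,t)}{t}+\frac{\mu(B)}{t^{d}},
\end{equation}
with a constant depending only on $d$.
\end{lemi}

The idea of using a touching ball to exclude $\alpha>d$ is due to Azzam and Mourgoglou, who end their proof with it \cite[Section 4]{AM18}. A quantitative version appears in \cite[Lemma 4.1]{Azz20}. In both places the ball has to lie inside a domain, and the geometric assumptions are used to find the ball and to compare the Green function with harmonic measure. In \cite{AM18} this requires constructing a limit domain for a tangent measure, together with its harmonic measure. Our ball only has to avoid a compact set $F$ on which the density bound is uniform. It may contain a great deal of $\partial\Omega$, but \eqref{e:hopf} sees only the harmonic measure of that part, which is small near a density point of $F$. We therefore need no blow-ups, and none of the integral identities and stopping times of \cite{Tol21}. We do not revisit the blow-up lemma of \cite{AM18} or the lower bounds on $\alpha$ given there.

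Two recent papers on general domains are also related. Lloret and Tolsa \cite{LT26} show that, at almost every point where $\omega(B(\xi,r))/r^{d}$ tends to zero, this ratio is not almost monotone in $r$. Their proof uses a rectifiability criterion for Riesz transforms and a touching point argument in a modified domain. Their result excludes $\omega(B(\xi,r))\sim r^{\alpha}$ at all small scales for $\alpha>d$, whereas in Theorem I the lower bound is known only along a sequence of radii. Badger and Jain \cite{BJ26}, in their work on the dimension of harmonic measure, replace the domain by a nonnegative subharmonic function vanishing almost everywhere for its Riesz measure, as we do. Our estimate \eqref{e:decay} is the analogue for spherical averages of their Lemma 2.2.

\section{Preliminaries}

\subsection{Notation}

Balls are open, and $|S|$ is the Lebesgue measure of $S\subseteq\bR^{d+1}$. The inequality $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $d$, and any further dependence is shown by a subscript. Let $\sigma$ be the area of the unit sphere in $\bR^{d+1}$. Let $\cE$ be the fundamental solution, normalized by $-\Delta\cE=\delta_{0}$, so that for every $d\geq 1$
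\begin{equation}\label{e:kernel}
\cE(a)-\cE(b)=\frac{1}{\sigma}\int_{|a|}^{|b|}\frac{ds}{s^{d}}.
\end{equation}

Domains may be unbounded. We regard $\omega$ as a measure on the finite boundary $\partial\Omega$, so its mass is at most one. When $d=1$ it is understood that $\Omega^{c}$ is not polar, since otherwise there is no harmonic measure.

\subsection{Subharmonic functions}

We recall two classical facts. The first is the Poisson--Jensen formula.

\begin{lemma}\cite[Theorem 3.14]{HK76}\label{l:pj}
Let $u\geq 0$ be subharmonic in a neighborhood of the closure of $B=B(x,\rho)$, and let $\mu=\Delta u$. If $h$ is the Poisson integral of $u|_{\partial B}$ and $G_{B}$ is the Green function of $B$, then
\begin{equation}\label{e:pj}
h(y)=u(y)+\int_{B}G_{B}(y,z)\,d\mu(z)\quad\mbox{for all }y\in B.
\end{equation}
\end{lemma}

Taking $y=x$ and using \eqref{e:kernel} and Fubini's theorem gives Jensen's formula
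\begin{equation}\label{e:jensen}
A_{u}(x,\rho)=u(x)+\frac{1}{\sigma}\int_{0}^{\rho}\frac{\mu(B(x,s))}{s^{d}}\,ds.
\end{equation}
In particular $A_{u}(x,\rho)$ is nondecreasing in $\rho$, so it dominates both $u(x)$ and the average of $u$ over $B$.

The second fact is all that we use about harmonic measure.

\begin{lemma}\label{l:green}
There is a subharmonic function $u\geq 0$ on $\bR^{d+1}\setminus\{x_{0}\}$ such that $\Delta u=\omega$ there and $u=0$ $\omega$-almost everywhere.
\end{lemma}

Here $u$ is the usual subharmonic extension of the Green function with pole at $x_{0}$. For $d\geq 2$, the measure $\omega$ is the balayage of $\delta_{x_{0}}$ onto $\Omega^{c}$, so $u=\cE(\cdot-x_{0})-\cE*\omega$ is nonnegative and vanishes on $\Omega^{c}$ outside a polar set \cite[Chapter IV]{Lan72}. For $d=1$, the conformal map $\phi(z)=1/(z-x_{0})$ sends $\omega$ to the equilibrium measure $\nu$ of the compact set $K=\phi(\Omega^{c})\cup\{0\}$ \cite[Theorem 4.3.14]{Ran95}. By Frostman's theorem \cite[Theorem 3.3.4]{Ran95}, there is a constant $c$ such that $c-\cE*\nu$ is nonnegative and vanishes on $K$ outside a polar set, and we take $u=(c-\cE*\nu)\circ\phi$. In both cases the exceptional set is $\omega$-null because it is polar \cite[Theorem 6.5.5]{AG01}.

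\subsection{Density points}

We also need the Lebesgue density theorem for Radon measures.

\begin{lemma}\cite[Corollary 2.14]{Mat95}\label{l:density}
If $F$ is a Borel set, then for $\omega$-almost every $\xi\in F$,
\[
\lim_{r\rightarrow 0}\frac{\omega(B(\xi,r)\setminus F)}{\omega(B(\xi,r))}=0.
\]
\end{lemma}

The reference uses closed balls. This makes no difference, as an open ball is an increasing union of concentric closed ones.

\section{Proof of Lemma I}

Let $h$ be as in Lemma \ref{l:pj}, let $y\in B$, and write $\delta(y)=\dist(y,\partial B)$. The Poisson kernel of $B$ with respect to normalized surface measure satisfies
\[
\rho^{d-1}\,\frac{\rho^{2}-|y-x|^{2}}{|y-\eta|^{d+1}}\geq\frac{\delta(y)}{2^{d+1}\rho}\quad\mbox{for }\eta\in\partial B.
\]
Since $u\geq 0$, it follows that
\begin{equation}\label{e:poisson}
\frac{h(y)}{\delta(y)}\gtrsim\frac{A_{u}(x,\rho)}{\rho}\geq\frac{u(x)}{\rho}.
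\end{equation}
Next, let $H\supseteq B$ be the half-space tangent to $B$ at a point of $\partial B$ nearest to $y$. The reflection $y^{*}$ of $y$ in $\partial H$ satisfies $|y-y^{*}|=2\delta(y)$, so for $z\in B$,
\begin{equation}\label{e:halfspace}
G_{B}(y,z)\leq G_{H}(y,z)\stackrel{\eqref{e:kernel}}{=}\frac{1}{\sigma}\int_{|y-z|}^{|y^{*}-z|}\frac{ds}{s^{d}}\lesssim\frac{\delta(y)}{|y-z|^{d}}.
\end{equation}
Dividing \eqref{e:pj} by $\delta(y)$ and inserting \eqref{e:poisson} and \eqref{e:halfspace}, we obtain
\begin{equation}\label{e:pointwise}
\frac{u(x)}{\rho}\lesssim\frac{u(y)}{\delta(y)}+\int_{B}\frac{d\mu(z)}{|y-z|^{d}}\quad\mbox{for all }y\in B.
\end{equation}

Let $B'$ be the ball of radius $t/4$ whose center lies on the segment $[\zeta,x]$ at distance $t/2$ from $\zeta$. Then $B'\subseteq B\cap B(\zeta,t)$ and $\delta\geq t/4$ on $B'$. Hence
\[
\frac{1}{|B'|}\int_{B'}\frac{u(y)}{\delta(y)}\,dy\lesssim\frac{1}{t\,|B(\zeta,t)|}\int_{B(\zeta,t)}u(y)\,dy\leq\frac{A_{u}(\zeta,t)}{t},
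\]
and for every $z$,
\[
\frac{1}{|B'|}\int_{B'}\frac{dy}{|y-z|^{d}}\leq\frac{1}{|B'|}\int_{B(z,t/4)}\frac{dy}{|y-z|^{d}}\lesssim\frac{1}{t^{d}}.
\]
Averaging \eqref{e:pointwise} over $y\in B'$ now gives \eqref{e:hopf}.\qed

\section{Proof of Theorem I}

Let $\alpha>d$ and let $u$ be the function from Lemma \ref{l:green}. For $M\in\bN$, set
\[
S_{M}=\{\zeta\in\partial\Omega: u(\zeta)=0\mbox{ and }\omega(B(\zeta,s))\leq Ms^{\alpha}\mbox{ for all }s>0\}.
\]
This is a Borel set, since $u$ and $\omega(B(\cdot,s))$ are semicontinuous. As $\omega$ is finite and $u=0$ almost everywhere, almost every point of finite upper $\alpha$-density lies in some $S_{M}$. By inner regularity, it suffices to fix $M$ and a compact set $F\subseteq S_{M}$ and to show that $\theta^{\alpha,*}(\omega,\cdot)=0$ almost everywhere on $F$.

Let $\xi\in F$ and $0<r<|\xi-x_{0}|/6$, so that $u$ is subharmonic in a neighborhood of $\overline{B(\xi,6r)}$. We claim that
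\begin{equation}\label{e:claim}
u(x)\lesssim M^{d/\alpha}\,r\,\omega(B(\xi,4r)\setminus F)^{1-d/\alpha}\quad\mbox{for all }x\in\partial B(\xi,2r).
\end{equation}
If $x\in F$, then $u(x)=0$. Otherwise, let $\rho=\dist(x,F)\in(0,2r]$ and $B=B(x,\rho)$, and pick $\zeta\in F\cap\partial B$. Note that $B(x,2\rho)\subseteq B(\xi,6r)$. Since $\zeta\in S_{M}$, for $0<t\leq\rho$ we have
\begin{equation}\label{e:decay}
A_{u}(\zeta,t)\stackrel{\eqref{e:jensen}}{\leq}\frac{M}{\sigma}\int_{0}^{t}s^{\alpha-d}\,ds\lesssim Mt^{\alpha-d+1},
\end{equation}
and so Lemma I gives
\[
\frac{u(x)}{\rho}\lesssim Mt^{\alpha-d}+\frac{\omega(B)}{t^{d}}.
\]
If $\omega(B)=0$, let $t\rightarrow 0$. If not, take $t=\frac{1}{2}(\omega(B)/M)^{1/\alpha}$, which is at most $\rho$ because $\omega(B)\leq\omega(B(\zeta,2\rho))\leq M(2\rho)^{\alpha}$. In either case,
\[
u(x)\lesssim M^{d/\alpha}\,\rho\,\omega(B)^{1-d/\alpha}.
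\]
Since $\rho\leq 2r$ and $B\subseteq B(\xi,4r)\setminus F$, this proves \eqref{e:claim}.

Keeping only the range $r<s<2r$ in \eqref{e:jensen}, we see that $\omega(B(\xi,r))\lesssim r^{d-1}A_{u}(\xi,2r)$. We bound this average by \eqref{e:claim} and divide by $r^{\alpha}$ to get
\begin{equation}\label{e:final}
\frac{\omega(B(\xi,r))}{r^{\alpha}}\lesssim M^{d/\alpha}\left(\frac{\omega(B(\xi,4r)\setminus F)}{r^{\alpha}}\right)^{1-d/\alpha}.
\end{equation}
By Lemma \ref{l:density} and the bound $\omega(B(\xi,4r))\leq M(4r)^{\alpha}$, the quotient in parentheses tends to zero as $r\rightarrow 0$ for almost every $\xi\in F$. Its exponent is positive because $\alpha>d$. Therefore $\theta^{\alpha,*}(\omega,\xi)=0$ for almost every $\xi\in F$.\qed

\end{document}
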